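\documentclass[11pt]{amsart}

\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\T}{\intercal}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
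\renewcommand{\bar}{\overline}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the critical point representation]{A short proof of the critical point representation for non-convex vector spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Mourrat proved that the limit free energy of a vector spin glass is a critical value of an explicit functional, even when the interaction is not convex. We give a short proof of this theorem, and of their descriptions of the critical point and of the overlap. We work on finite cascades with equally spaced parameters. One integration by parts, tested against two functions, shows that the variance of the overlap given the cascade level is asymptotically at most three times the spacing. One interpolation then gives both the value of the free energy and the critical point equation. The proof uses neither ultrametricity and synchronization, nor the Parisi PDE and the Brascamp--Lieb inequality that have replaced them in recent work.
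\end{abstract}

\maketitle

\section{Introduction}

\subsection{Informal summary of the main results}

Let $D\ge1$ be an integer, let $P_1$ be a compactly supported probability measure on $\R^D$, and view $P_N=P_1^{\otimes N}$ as the law of a $D$-by-$N$ matrix with independent columns. The energy of a vector spin glass is a centered Gaussian field $H_N$ on $\R^{D\times N}$ with covariance
\begin{equation}\label{e.cov}
\E[H_N(\sigma)H_N(\sigma')]=N\xi(R),\qquad R:=\frac{\sigma\sigma'^\T}{N}.
\end{equation}
The matrix $R$ is the overlap. The function $\xi:\R^{D\times D}\to\R$ is the sum of an absolutely convergent power series with $\xi(0)=0$. It need not be convex, so the bipartite model is included.

Chen and Mourrat \cite{CM} showed that if the free energy converges, then its limit is a critical value of an explicit functional. Their proof perturbs the energy so as to apply Panchenko's ultrametricity and synchronization theorems, runs the cavity method on infinite overlap arrays and continuous cascades, and relies on the differentiability theory of Lipschitz functions in infinite dimension. The purpose of this paper is to prove the same theorem without these tools.

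Here is the idea, for $D=1$. In the enriched model, the spins feel a Gaussian external field that is revealed in $K+1$ stages. Let $m_k$ be the conditional mean of $\sigma$ after stage $k$. For typical variances of the field, an integration by parts shows that $\sigma\cdot m_k/N$ and $\sigma\cdot m_{k+1}/N$ are asymptotically uncorrelated. They are also close to each other for most $k$, because $(m_k/\sqrt N)_k$ is a bounded martingale. Two random variables that are both close and uncorrelated are nearly constant. The same integration by parts passes this information on to the overlap, which is therefore nearly a function of the stage at which the two replicas separate. After that, the effect of removing one spin is computed by a single Gaussian interpolation.

\subsection{Precise statement of the main results}

For matrices of equal size, we write $a\cdot b=\tr(ab^\T)$ and $|a|^2=a\cdot a$. The space $S^D$ of symmetric $D$-by-$D$ matrices is ordered by the cone $S^D_+$ of positive semi-definite matrices. Let $\cQ$ be the set of right-continuous non-decreasing paths $q:[0,1)\to S^D_+$, and let $\cQ_r=\cQ\cap L^r$, where $L^r=L^r([0,1);S^D)$.

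Given an integer $K\ge1$, put $\delta=1/(K+1)$. A \emph{$\delta$-step function} $q$ takes a constant value $q_k$ on $[k\delta,(k+1)\delta)$ for each $k\in\{0,\dots,K\}$, and we set $q_{-1}=0$. If it belongs to $\cQ$, we call it a \emph{$\delta$-step path}. Let $(v_\alpha)_{\alpha\in\N^K}$ be the weights of the Poisson--Dirichlet cascade with parameters $\delta,2\delta,\dots,K\delta$ \cite[Section~2.3]{Pbook}. They are indexed by the leaves of the tree $\N^0\cup\dots\cup\N^K$. We write $\alpha_{|k}$ for the ancestor of $\alpha$ at depth $k$, and $\alpha\wedge\alpha'$ for the largest $k$ with $\alpha_{|k}=\alpha'_{|k}$. Attach to each vertex $\beta$ a standard Gaussian matrix $z_\beta\in\R^{D\times N}$, all sources of randomness being independent. For $t\ge0$ and a $\delta$-step path $q$, the enriched free energy is
\begin{multline}\label{e.F}
\bar F_N(t,q):=-\frac1N\E\log\sum_{\alpha\in\N^K}v_\alpha\int\exp\Big(\sqrt{2t}H_N(\sigma)-tN\xi\Big(\frac{\sigma\sigma^\T}N\Big)\\
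+\sqrt2\sum_{k=0}^K(q_k-q_{k-1})^{1/2}z_{\alpha_{|k}}\cdot\sigma-q_K\cdot\sigma\sigma^\T\Big)\,\dd P_N(\sigma).
\end{multline}
We write $\la\cdot\ra$, or $\la\cdot\ra_{N,q}$, for the average over independent replicas $(\sigma,\alpha),(\sigma',\alpha'),\dots$ drawn from the corresponding Gibbs measure. We also set $U:=\delta(\alpha\wedge\alpha'+U')$, where $U'$ is an independent uniform variable on $[0,1)$, which is integrated by $\E$. Then $\kappa(U)=\kappa_{\alpha\wedge\alpha'}$ for every $\delta$-step function $\kappa$.

We check in Section~\ref{s.cascade} that $U$ is uniform on $[0,1)$ under $\E\la\cdot\ra$, and that $\bar F_N(t,q)$ and the law of $(R,U)$ extend by continuity to all $q\in\cQ_1$. These extensions are the free energy and the overlap law of \cite{CM}.\footnote{For bounded $q$, the Gibbs measure is built in \cite{CM} on a continuous cascade. The two overlap laws agree on step paths, and both are continuous in $q$ by the interpolation formula \eqref{e.d2}.} We also check that $\psi:=\bar F_1(0,\cdot)$ has a Fr\'echet derivative $\partial_q\psi(q)\in L^2$ at every $q\in\cQ_2$. Set
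\[
\cJ_{t,q}(q',p):=\psi(q')+\la p,q-q'\ra_{L^2}+t\int_0^1\xi(p).
\]
A pair $(q',p)\in\cQ_2\times L^2$ is a \emph{critical point} of $\cJ_{t,q}$ if
\[
q'=q+t\nabla\xi(p)\qquad\text{and}\qquad p=\partial_q\psi(q').
\]
The main result is \cite[Theorem~1.2]{CM}.

\begin{theorem}[Critical point representation]\label{t.1}
Let $t\ge0$, and suppose that $\bar F_N(t,\cdot)$ converges pointwise to a function $f$. For every $q\in\cQ_2$, there is a critical point $(q',p)$ of $\cJ_{t,q}$ such that $p\in\cQ_\infty$, $q'-q\in\cQ_\infty$, and
\[
f(q)=\cJ_{t,q}(q',p).
\]
\end{theorem}

In particular, $q'\in\cQ_\infty$ when $q$ is bounded. The statement in \cite{CM} has $q'\in\cQ_\infty$ for all $q$, but the relation $q'=q+t\nabla\xi(p)$ rules this out for unbounded $q$. The form above is the one proved there; see also \cite[Corollary~1.2]{Ho}.

One more lemma gives \cite[Theorems~1.3 and~1.4]{CM}. Let $\cQ_\uparrow$ be the set of $q\in\cQ_\infty$ for which there is $c>0$ with $q(v)-q(u)\ge c(v-u)\id$ whenever $u\le v$. It contains all the paths allowed in those two theorems. If $f:\cQ_2\to\R$ is Gateaux differentiable at $q$, with derivative $\partial_qf(q)\in L^2$, then $s\mapsto f(q+s\kappa)$ has derivative $\la\kappa,\partial_qf(q)\ra_{L^2}$ at $0$ whenever $q\pm\kappa\in\cQ_2$. This is the only property of Gateaux derivatives that we use.

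\begin{theorem}[Critical point identification]\label{t.2}
In Theorem~\ref{t.1}, if $q\in\cQ_\uparrow$ and $f$ is Gateaux differentiable at $q$, then one can take $p=\partial_qf(q)$.
\end{theorem}

The function $a\mapsto|a|^2$ is an admissible choice in \eqref{e.cov}. For $\hat t\ge0$, let $\hat F_N(t,\hat t,q)$ and $\hat\cJ_{t,\hat t,q}$ be the free energy and the functional obtained when the pair $(t,\xi)$ is replaced by $(1,\,t\xi+\hat t\,|\cdot|^2)$.

\begin{theorem}[Law of the overlap]\label{t.3}
Suppose that $\hat F_N$ converges pointwise to $\hat f$ along a subsequence. Let $t\ge0$, $\hat t>0$ and $q\in\cQ_\uparrow$ be such that $\hat f(t,\hat t,\cdot)$ is Gateaux differentiable at $q$, with derivative $p$, and $\hat f(t,\cdot,q)$ is differentiable at $\hat t$. Then $(q+t\nabla\xi(p)+2\hat tp,\,p)$ belongs to $\cQ_\infty^2$ and is a critical point of $\hat\cJ_{t,\hat t,q}$. Moreover, for the model with parameters $(t,\hat t,q)$ and along the subsequence,
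\[
\E\la|R-p(U)|^2\ra\to0.
\]
In particular, $R$ converges in law to $p(U)$, with $U$ uniform on $[0,1)$.
\end{theorem}

\subsection{Related works}

The results of \cite{CM} belong to the Hamilton--Jacobi approach of \cite{M21,M23}, and were extended to multi-species models in \cite{Chen}. Their proof combines the scheme of Aizenman, Sims and Starr \cite{ASS} with ultrametricity \cite{Pultra} and synchronization \cite{Pvec}. We keep its general plan, which is to compute the increments of $N\bar F_N$ near a point of differentiability of the limit, to use the symmetry between sites, and to conclude by compactness. Proposition~\ref{p.reg}, and the use of semi-concavity and of the parameter $\hat t$ in Section~\ref{s.proofs}, also come from \cite{CM}. We prove all of these here.

Much more has been learned in 2026. Ho \cite{Ho} showed that $\bar F_N$ always converges, and then invoked \cite{CM} to obtain Theorem~\ref{t.1} unconditionally. The limit was identified for multi-species models in \cite{CIM,CMsph,BM}, and for vector spins in \cite{CHI}. We neither use nor reprove these results.

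The works closest to our Proposition~\ref{p.conc} are those of Ho \cite{Ho}, Boursier and Mourrat \cite{BM}, and Chen, Ho and Issa \cite{CHI}. They control the overlap given the cascade level without ultrametricity. To do so, they use the Parisi PDE for the whole system and its diffusion, a Brascamp--Lieb argument due to Aronow and Lopatto, and a permutation symmetry obtained by constraining the empirical measure of the spins. Engler and Ko \cite{EK} deduced synchronization from the estimate of \cite{BM} for multi-species Ising models, and pointed out that this simplifies the cavity method. Those estimates come with rates, which ours does not. In exchange, ours is elementary and applies directly to the unconstrained measure $P_N$.

Several ideas in our proof have earlier sources. Relation \eqref{e.key} is of Ghirlanda--Guerra type \cite{GG}, although we need it for two test functions only. The comparison of neighboring levels of an equally spaced hierarchy, paid for by the increments of a martingale, appears in the proof of the M\'ezard--Parisi formula in \cite{OAI}. A bound of order $1/K$ on the conditional variance of the overlap was derived from ultrametricity in \cite{M21}. The Hessian bound in \eqref{e.hess} is a discrete counterpart of an identity used in \cite{Ho}. Gronwall's inequality along a cavity interpolation is a device of Talagrand \cite[Chapter~1]{T1}.

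\subsection{Outline of the paper}

Section~\ref{s.cascade} collects standard facts about finite cascades. Section~\ref{s.conc} proves the concentration of the overlap, and Section~\ref{s.cavity} contains the cavity calculation. Theorem~\ref{t.1} is deduced in Subsection~\ref{ss.t1}, and the remaining subsections treat Theorems~\ref{t.2} and~\ref{t.3} and the convex case. Apart from classical analysis, the three theorems rely only on the expansion \eqref{e.xi} and the cascade identities of Proposition~\ref{p.cascade}.

\subsection{Conventions on \texorpdfstring{$P_1$ and $\xi$}{P1 and xi}}

By scaling, we may assume that $P_1$ is supported in the unit ball. Then $|\sigma|^2\le N$ and $|R|\le1$. By \cite[Proposition~6.6]{M23}, a function $\xi$ as in \eqref{e.cov} has the form
\begin{equation}\label{e.xi}
\xi(a)=\sum_{n\ge1}\mathsf C^{(n)}\cdot a^{\otimes n},\qquad\mathsf C^{(n)}\in S^{D^n}_+ .
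\end{equation}
In particular $\xi(a^\T)=\xi(a)$, so $\nabla\xi$ maps $S^D$ to $S^D$. Set
\[
\theta(a):=a\cdot\nabla\xi(a)-\xi(a)=\sum_{n\ge1}(n-1)\,\mathsf C^{(n)}\cdot a^{\otimes n}.
\]
A tensor product of positive semi-definite matrices is positive semi-definite and non-decreasing in each factor. Applying this to the expansions of $\theta(a)$ and of $\nabla\xi(a)\cdot e$ for $e\in S^D_+$, we get
\begin{equation}\label{e.mono}
0\le a\le a'\quad\Longrightarrow\quad0\le\nabla\xi(a)\le\nabla\xi(a')\ \text{ and }\ 0\le\theta(a)\le\theta(a').
\end{equation}
From now on we fix $t\ge0$ and write $\bar F_N(q)$ for $\bar F_N(t,q)$.

\section{Finite cascades and regularity of the free energy}\label{s.cascade}

In this section, we recall the recursive description of Gibbs averages on a cascade and the Gaussian interpolation formulas. We then deduce the regularity of $\bar F_N$ and $\psi$.

\subsection{The recursive description}

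A \emph{system} is a probability measure $P$ on a compact metric space $\Sigma$, together with continuous kernels $c=(c_0,\dots,c_K)$ on $\Sigma\times\Sigma$ whose increments $c_k-c_{k-1}$ are positive semi-definite, with $c_{-1}=0$. Let $G_0,\dots,G_K$ be independent centered Gaussian fields on $\Sigma$, where $G_k$ has covariance $2(c_k-c_{k-1})$. Attach to each vertex $\beta$ of depth $k$ an independent copy $G_\beta$ of $G_k$, and set
\[
\Phi(c):=-\E\log\sum_{\alpha\in\N^K}v_\alpha\int\exp\Big(\sum_{k=0}^KG_{\alpha_{|k}}(\sigma)-c_K(\sigma,\sigma)\Big)\,\dd P(\sigma).
\]
We keep the notation $\la\cdot\ra$ and $U$ for any system. The model \eqref{e.F} is the system
\[
c^{N,q}_k(\sigma,\sigma'):=tN\xi(R)+Nq_k\cdot R,\qquad\text{for which}\quad\Phi(c^{N,q})=N\bar F_N(q).
\]

A system can also be described without the tree. Let $H(\sigma):=\sum_kG_k(\sigma)-c_K(\sigma,\sigma)$, and define
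\begin{equation}\label{e.rec}
X_K:=\log\int e^{H}\,\dd P,\qquad X_{k-1}:=\frac1{k\delta}\log\E_k\,e^{k\delta X_k}\quad(1\le k\le K),
\end{equation}
where $\E_k$ integrates $G_k$ only. Let $\bP$ be the law of $(G_0,\dots,G_K,\sigma)$ with density
\begin{equation}\label{e.density}
e^{H(\sigma)-X_K}\prod_{k=1}^Ke^{k\delta(X_k-X_{k-1})}=\exp\Big(H(\sigma)-\delta\sum_{k=0}^KX_k\Big)
\end{equation}
with respect to the product of the Gaussian law and $P$. Thus $G_0$ keeps its law, each later $G_k$ is tilted by $e^{k\delta(X_k-X_{k-1})}$ given the past, and $\sigma$ is drawn last. We write $\bE$, $\Var$ and $\Cov$ for expectation, variance and covariance under $\bP$, and $\cG_k$ for the $\sigma$-field of the Gaussian variables defining $G_0,\dots,G_k$. Finally, let $\sigma^{(k)}$ be a copy of $\sigma$ resampled given $\cG_k$, so that $\sigma$ and $\sigma^{(k)}$ are conditionally independent given $\cG_k$, with the same conditional law.

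\begin{proposition}[Cascade identities]\label{p.cascade}
We have $\Phi(c)=-\E X_0$. For every bounded measurable $g$ and $0\le k\le K$,
\begin{equation}\label{e.bridge}
\E\big\la g(\sigma,\sigma')\mathbf 1_{\{\alpha\wedge\alpha'=k\}}\big\ra=\delta\,\bE\big[g(\sigma,\sigma^{(k)})\big].
\end{equation}
\end{proposition}

These are textbook properties of Poisson--Dirichlet cascades, applied conditionally on $G_0$. See \cite[Theorem~2.9]{Pbook} for the first, \cite{PT} for the second, and \cite[Sections~14.2 and~14.3]{T2} for both. They have three immediate consequences.
\begin{enumerate}
\item[(a)] In every system, $U$ is uniform on $[0,1)$ under $\E\la\cdot\ra$.
\item[(b)] Consider the product of two systems, in which the reference measures are multiplied and the kernels are added. The variables $X_k$ add up, and $\bP$ is a product measure. Hence the values of $\Phi$ add up, and the joint law of $U$ and of the two replicas of either factor is the same as in that factor alone.
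\item[(c)] Viewing a $\delta$-step path as a $(\delta/n)$-step path only inserts levels with $G_k=0$ in \eqref{e.rec}. Hence $\bar F_N(q)$ and the law of $(R,U)$ do not depend on the grid, and any two step paths can be put on a common grid.
\end{enumerate}

\subsection{Interpolation}

Let $c$ and $\tilde c$ be two systems with the same reference measure. For $s\in[0,1]$, let $\la\cdot\ra_s$ be the Gibbs average of the system $c^s:=(1-s)c+s\tilde c$, and let $\|\cdot\|_{r,s}$ be the $L^r$ norm under $\E\la\cdot\ra_s$. For replicas $(\sigma^i,\alpha^i)$, put $\Delta_{ij}:=(\tilde c-c)_{\alpha^i\wedge\alpha^j}(\sigma^i,\sigma^j)$.

\begin{lemma}[Interpolation]\label{l.interp}
For $s\in(0,1)$, every bounded $g=g(\sigma^1,\sigma^2,U)$, and $1/r+1/r'=1$,
\begin{align}
\frac{\dd}{\dd s}\Phi(c^s)&=\E\la\Delta_{12}\ra_s,\label{e.d1}\\
\Big|\frac{\dd}{\dd s}\E\la g\ra_s\Big|&\le16\,\|g\|_{r,s}\,\|\Delta_{12}\|_{r',s}.\label{e.d2}
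\end{align}
\end{lemma}

\begin{proof}
Realize the Gaussian field of $c^s$ as $\sqrt{1-s}\,G+\sqrt s\,\tilde G$ with $G$ and $\tilde G$ independent. Let $\dot H_i$ be the derivative in $s$ of the exponent, evaluated at the $i$-th replica. For a bounded function $g$ of $n$ replicas and $i\le n$, Gaussian integration by parts gives
\[
\E\la g\dot H_i\ra_s=\E\Big\la g\Big(\sum_{j\le n,\,j\ne i}\Delta_{ij}-n\Delta_{i,n+1}\Big)\Big\ra_s,
\]
where the term $\Delta_{ii}$ has been cancelled by the derivative of $c^s_K(\sigma^i,\sigma^i)$. The case $n=1$, $g=1$ is \eqref{e.d1}. For $g$ as in the statement,
\[
\frac{\dd}{\dd s}\E\la g\ra_s=\E\la g(\dot H_1+\dot H_2-2\dot H_3)\ra_s=\E\la g(2\Delta_{12}-4\Delta_{13}-4\Delta_{23}+6\Delta_{34})\ra_s,
\]
and \eqref{e.d2} follows from H\"older's inequality.
\end{proof}

\subsection{Regularity of the free energy}

Let $\cB:=\{p\in\cQ:|p|_{L^\infty}\le1\}$. This set is compact in $L^2$, by Helly's selection theorem applied to the monotone functions $u\mapsto e\cdot p(u)e$ for finitely many $e\in\R^D$. For a function $q$ on $[0,1)$, let $[q]_\delta$ be the $\delta$-step function with values $q(k\delta)$. If $q\in\cQ_r$ with $r<\infty$, then $|[q]_\delta|\le|q|$, and $[q]_\delta\to q$ in $L^r$ as $\delta\to0$ by dominated convergence.

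For a $\delta$-step path $q$, let $p_N(q)$ be the function $u\mapsto\E\la R\,|\,U=u\ra$, the conditioning being under $\E\la\cdot\ra_{N,q}$. By \eqref{e.bridge}, it is the $\delta$-step function with values
\[
p_{N,k}=\frac1N\bE[m_km_k^\T],\qquad\text{where }m_k:=\bE[\sigma\,|\,\cG_k].
\]
Since $(m_k)$ is a martingale,
\begin{equation}\label{e.mart}
p_{N,k+1}-p_{N,k}=\frac1N\bE\big[(m_{k+1}-m_k)(m_{k+1}-m_k)^\T\big]\ge0.
\end{equation}
Also $|p_{N,k}|\le\tr p_{N,k}\le1$, so $p_N(q)\in\cB$.

\begin{proposition}[Regularity]\label{p.reg}
The function $\bar F_N$ extends to a $1$-Lipschitz function on $\cQ_1$. The law of $(R,U)$ extends to a function on $\cQ_1$ that is continuous in total variation. The map $p_N$ extends to a $16N$-Lipschitz map from $\cQ_2$ to $\cB\subseteq L^2$, which is the Fr\'echet derivative of $\bar F_N$. In particular, $\psi$ is $1$-Lipschitz on $\cQ_1$, and $\partial_q\psi:\cQ_2\to\cB$ is $16$-Lipschitz.
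\end{proposition}

\begin{proof}
Let $q$ and $q+\kappa$ be $\delta$-step paths, and apply Lemma~\ref{l.interp} to $c^{N,q}$ and $c^{N,q+\kappa}$. Here $\Delta_{12}=N\kappa(U)\cdot R$, so $\|\Delta_{12}\|_{r',s}\le N|\kappa|_{L^{r'}}$ by (a). By \eqref{e.d1},
\[
\frac{\dd}{\dd s}\bar F_N(q+s\kappa)=\la\kappa,p_N(q+s\kappa)\ra_{L^2},
\]
which is at most $|\kappa|_{L^1}$ in absolute value. By \eqref{e.d2} with $r=\infty$, the quantity $\E\la g\ra$ changes by at most $16N|\kappa|_{L^1}\sup|g|$. By \eqref{e.d2} with $r=2$ and $g=\eta(U)\cdot R$ for $\eta\in L^\infty$, we get $|p_N(q+\kappa)-p_N(q)|_{L^2}\le16N|\kappa|_{L^2}$. Hence
\[
|\bar F_N(q+\kappa)-\bar F_N(q)-\la\kappa,p_N(q)\ra_{L^2}|\le8N|\kappa|_{L^2}^2.
\]
All these bounds extend by density. The derivative is unique because $\cQ_2$ spans a dense subspace of $L^2$.
\end{proof}

\section{Concentration of the overlap}\label{s.conc}

The goal of this section is the following estimate. Throughout the section, $\delta$ is fixed, and $q$ is a $\delta$-step path such that the matrices $\Gamma_k:=2(q_k-q_{k-1})$, $0\le k\le K$, are positive definite. Such paths form an open subset of the finite-dimensional space $(S^D)^{K+1}$.

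\begin{proposition}[Concentration given the level]\label{p.conc}
Suppose that $\bar F_N$ converges pointwise to $f$ along a subsequence, and that the restriction of $f$ to $\delta$-step paths is differentiable at $q$. Then, along this subsequence, $p_N=p_N(q)$ converges and
\[
\limsup_{N\to\infty}\E\la|R-p_N(U)|^2\ra\le3\delta.
\]
\end{proposition}

We work under $\bP$. Let $h_0,\dots,h_K\in\R^{D\times N}$ be independent of each other and of $H_N$, where $h_k$ has independent centered Gaussian columns with covariance $\Gamma_k$. We take $G_0(\sigma)=\sqrt{2t}H_N(\sigma)+h_0\cdot\sigma$ and $G_k(\sigma)=h_k\cdot\sigma$ for $k\ge1$, so that
\[
H(\sigma)=\sqrt{2t}H_N(\sigma)-tN\xi\Big(\frac{\sigma\sigma^\T}N\Big)+\sum_{k=0}^K\Big(h_k\cdot\sigma-\frac12\Gamma_k\cdot\sigma\sigma^\T\Big).
\]
Given $H_N$, the variable $X_k$ is a function of the sum $h_0+\dots+h_k$. By induction in \eqref{e.rec}, this function is smooth, and its gradient $\nabla X_k$ and Hessian $\nabla^2X_k$ are bounded by constants that depend only on $N$.

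\subsection{Two identities and an inequality}

\begin{lemma}[Exponential moments]\label{l.jensen}
Let $V$ be a function of $(\sigma,h_0,\dots,h_K)$ of at most linear growth, and let $X_k^V$ be defined by \eqref{e.rec} with $H+V$ in place of $H$. Then
\begin{equation}\label{e.jensen}
X^V_k-X_k\ge\frac1\delta\log\bE\big[e^{\delta V}\,\big|\,\cG_k\big].
\end{equation}
Moreover, for every $y\in\R^{D\times N}$,
\begin{equation}\label{e.hess}
\nabla X_k=m_k\qquad\text{and}\qquad y\cdot\nabla^2X_k\,y\ge\delta\,\Var(y\cdot\sigma\,|\,\cG_k).
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $\bP$,
\[
X^V_K-X_K=\log\bE[e^V\,|\,\cG_K],\qquad X^V_{k-1}-X_{k-1}=\frac1{k\delta}\log\bE\big[e^{k\delta(X^V_k-X_k)}\,\big|\,\cG_{k-1}\big].
\]
By Jensen's inequality, the right sides can only decrease when the exponents $1$ and $k\delta$ are replaced by $\delta$. This gives \eqref{e.jensen} by backward induction. For $V=y\cdot\sigma$, the variable $X_k^V$ is $X_k$ with its argument shifted by $y$. Both sides of \eqref{e.jensen} vanish at $y=0$. Their gradients at $y=0$ are therefore equal and their Hessians are ordered, which is \eqref{e.hess}.
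\end{proof}

We will test against the random $D$-by-$D$ matrices
\[
L_k:=\frac1N\sigma\,(\Gamma_k^{-1}h_k-\sigma)^\T.
\]
Fix $b\in\R^{D\times D}$, and put
\[
y:=\frac{b^\T\sigma}N,\qquad u_k:=y\cdot m_k=b\cdot\frac{\sigma m_k^\T}N.
\]
Then $b\cdot L_k=y\cdot(\Gamma_k^{-1}h_k-\sigma)$, while $|u_k|\le|b|$ and $\bE u_k=b\cdot p_{N,k}$. Let $\nabla_k$ be the gradient in $h_k$, with $\sigma$, $H_N$ and the other $h_l$ held fixed. By \eqref{e.density} and \eqref{e.hess}, the density of $\bP$ with respect to Lebesgue measure in the variable $h_k$ has logarithmic gradient
\[
-\Gamma_k^{-1}h_k+\sigma-\delta\sum_{l\ge k}m_l.
\]
Integrating by parts, we find that for every bounded $g$ with bounded gradient in $h_k$,
\begin{equation}\label{e.ibp}
\bE[g\;b\cdot L_k]=\bE[y\cdot\nabla_kg]-\delta\sum_{l\ge k}\bE[g\,u_l].
\end{equation}

\subsection{Concentration of \texorpdfstring{$L_k$}{Lk}}

The next lemma is the only place where differentiability is used. All limits in $N$ are along the subsequence.

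\begin{lemma}\label{l.L}
Under the assumptions of Proposition~\ref{p.conc}, for every $k$ and $b$ there is a constant $\ell$ such that $\bE|b\cdot L_k-\ell|\to0$.
\end{lemma}

\begin{proof}
For $\lambda\in\R$, replace $h_k$ by $(\id+\lambda b\Gamma_k^{-1})h_k$. This realizes the model for the path $q^\lambda$ in which $\Gamma_k$ is replaced by $\Gamma_k+\lambda(b+b^\T)+\lambda^2b\Gamma_k^{-1}b^\T$, the other increments being unchanged. The exponent of this model is $H+V$, where
\[
V=\lambda N\,b\cdot L_k-\frac{\lambda^2}2\,b\Gamma_k^{-1}b^\T\cdot\sigma\sigma^\T\ge\lambda N\,b\cdot L_k-C\lambda^2N
\]
and $C$ depends only on $b$ and $\Gamma_k$. In particular, $\E X_0^V=-N\bar F_N(q^\lambda)$.

The recursion \eqref{e.rec} is monotone and commutes with the addition of constants. Hence $X^V_0$ is an $O(\sqrt N)$-Lipschitz function of the standard Gaussian variables that define $H_N$ and $h_0$. By the Gaussian Poincar\'e inequality, its variance is $O(N)$, so $X_0^V/N\to-f(q^\lambda)$ in $L^1$. Likewise $X_0/N\to-f(q)$ in $L^1$.

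Let $\ell:=-\frac{\dd}{\dd\lambda}f(q^\lambda)\big|_{\lambda=0}$ and $Y:=b\cdot L_k-\ell$. Take $\lambda>0$. By \eqref{e.jensen},
\[
\frac1{\delta\lambda N}\log\bE\big[e^{\delta\lambda NY}\,\big|\,\cG_0\big]\le\frac{X_0^V-X_0}{\lambda N}-\ell+C\lambda.
\]
We use $x_+\le\log(1+e^x)\le\log2+x_+$, Jensen's inequality, and the fact that $\bP$ does not change the law of $(H_N,h_0)$. This gives
\[
\bE[Y_+]\le\frac{\log2}{\delta\lambda N}+\E\Big[\Big(\frac{X_0^V-X_0}{\lambda N}-\ell+C\lambda\Big)_+\Big]\xrightarrow[N\to\infty]{}\Big(\frac{f(q)-f(q^\lambda)}\lambda-\ell+C\lambda\Big)_+.
\]
Letting $\lambda\to0$, we obtain $\bE[Y_+]\to0$. Replacing $b$ by $-b$ changes $Y$ into $-Y$, which completes the proof.
\end{proof}

\subsection{Comparison of neighboring levels}

\begin{proof}[Proof of Proposition~\ref{p.conc}]
Taking $g=1$ in \eqref{e.ibp} gives $\bE L_k=-\delta\sum_{l\ge k}p_{N,l}$. By Lemma~\ref{l.L}, it follows that $p_N$ converges.

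Now let $k<K$ and $g\in\{u_k,u_{k+1}\}$. Apply \eqref{e.ibp} to $g-\bE g$ at the levels $k$ and $k+1$, and subtract. The left sides tend to zero by Lemma~\ref{l.L}, because $|g|\le|b|$. We are left with
\begin{equation}\label{e.key}
\delta\,\Cov(g,u_k)=\bE\big[y\cdot(\nabla_k-\nabla_{k+1})g\big]+o(1).
\end{equation}

\medskip

\noindent\emph{Step 1.} Take $g=u_{k+1}$. It depends on $h_k$ and $h_{k+1}$ only through their sum, so \eqref{e.key} says that $\Cov(u_{k+1},u_k)=o(1)$. Therefore
\begin{equation}\label{e.step1}
\Var(u_k)\le\Var(u_{k+1}-u_k)+o(1)\le\bE\big[(y\cdot(m_{k+1}-m_k))^2\big]+o(1).
\end{equation}

\medskip

\noindent\emph{Step 2.} Take $g=u_k=y\cdot\nabla X_k$. It does not depend on $h_{k+1}$, so \eqref{e.key} says that
\[
\bE[y\cdot\nabla^2X_k\,y]=\delta\,\Var(u_k)+o(1).
\]
Given $\cG_k$ and $\sigma$, the vector $y$ is fixed, and $\sigma^{(k)}$ has the conditional law of $\sigma$ given $\cG_k$. Hence $y\cdot\sigma^{(k)}$ has conditional mean $u_k$ and, by \eqref{e.hess}, conditional variance at most $\delta^{-1}y\cdot\nabla^2X_k\,y$. It follows that
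\begin{equation}\label{e.step2}
\Var(y\cdot\sigma^{(k)})\le2\,\Var(u_k)+o(1).
\end{equation}

\medskip

\noindent\emph{Step 3.} Recall that $y\cdot w=b\cdot\sigma w^\T/N$ for every $w$. We combine \eqref{e.step1} and \eqref{e.step2}, and sum over $b$ in an orthonormal basis of $\R^{D\times D}$. Using $|\sigma|^2\le N$ and \eqref{e.mart}, we get
\[
\bE\Big|\frac{\sigma(\sigma^{(k)})^\T}N-p_{N,k}\Big|^2\le\frac2N\bE|m_{k+1}-m_k|^2+o(1)=2\tr(p_{N,k+1}-p_{N,k})+o(1).
\]
For $k=K$, the left side is at most $1$. We multiply by $\delta$, sum over $k$, and use \eqref{e.bridge}. Since $\tr p_{N,K}\le1$, the total is at most $3\delta+o(1)$.
\end{proof}

\section{The cavity calculation}\label{s.cavity}

In this section, we remove one spin from the system. For $q\in\cQ_2$ and $p\in\cB$, the path $t\nabla\xi(p)$ belongs to $\cQ_\infty$ by \eqref{e.mono}, and we set
\[
\sP_q(p):=\cJ_{t,q}(q+t\nabla\xi(p),p)=\psi(q+t\nabla\xi(p))-t\int_0^1\theta(p).
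\]

\begin{proposition}[Removing one spin]\label{p.cavity}
There is a constant $C$, depending only on $t$ and $\xi$, such that the following holds for every $N\ge2$, every $\delta$ and every $\delta$-step path $q$. With
\[
p:=p_N(q),\qquad q':=q+t\nabla\xi(p),\qquad\eps_N(q):=\big(\E\la|R-p(U)|^2\ra_{N,q}\big)^{1/2}+\frac1N,
\]
we have
\begin{align}
\big|N\bar F_N(q)-(N-1)\bar F_{N-1}(q)-\sP_q(p)\big|&\le C\eps_N(q),\label{e.cav1}\\
\big|p-\partial_q\psi(q')\big|_{L^2}&\le C\eps_N(q).\label{e.cav2}
\end{align}
\end{proposition}

\begin{proof}
Write $\sigma=(\rho,\tau)$, where $\tau\in\R^D$ is the last column, and put $R^-:=\rho\rho'^\T/(N-1)$ and $T:=\tau\tau'^\T$. We interpolate between two systems with reference measure $P_N$:
\begin{align*}
c_k&:=tN\xi(R)+Nq_k\cdot R+t\theta(p_k),\\
\tilde c_k&:=t(N-1)\xi(R^-)+(N-1)q_k\cdot R^-+q'_k\cdot T.
\end{align*}
Both are systems, by \eqref{e.mono}.

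\medskip

\noindent\emph{Step 1: the endpoints.} The system $c$ is the product of the model with $N$ spins and of a system on one point, with kernels $t\theta(p_k)$. The latter has $\Phi=t\int_0^1\theta(p)$, as one sees by interpolating from zero in \eqref{e.d1}. The system $\tilde c$ is the product of the model with $N-1$ spins and of the one-spin system that defines $\psi(q')$. By (b),
\begin{equation}\label{e.end1}
\Phi(c)=N\bar F_N(q)+t\int_0^1\theta(p),\qquad\Phi(\tilde c)=(N-1)\bar F_{N-1}(q)+\psi(q').
\end{equation}
For $\eta\in L^\infty$, property (b) and the symmetry between the $N$ sites also give
\begin{equation}\label{e.end2}
\E\la\eta(U)\cdot T\ra_0=\E\la\eta(U)\cdot R\ra_0=\la\eta,p\ra_{L^2},\qquad\E\la\eta(U)\cdot T\ra_1=\la\eta,\partial_q\psi(q')\ra_{L^2}.
\end{equation}

\medskip

\noindent\emph{Step 2: the two kernels are close.} Since $R^-=R+(R-T)/(N-1)$, Taylor's formula gives
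\[
N\xi(R)-(N-1)\xi(R^-)=\nabla\xi(R)\cdot T-\theta(R)+O(1/N).
\]
The terms involving $q$ cancel in $\tilde c-c$, so
\[
\tilde c_k-c_k=t\big(\nabla\xi(p_k)-\nabla\xi(R)\big)\cdot T-t\big(\theta(p_k)-\theta(R)\big)+O(t/N).
\]
Thus $|\Delta_{12}|\le C(|R-p(U)|+1/N)\le3C$. Apply \eqref{e.d2} with $r=1$ to $g=|R-p(U)|^2$. We obtain $|\frac{\dd}{\dd s}\E\la g\ra_s|\le48C\,\E\la g\ra_s$. Since $\E\la g\ra_0=\E\la g\ra_{N,q}$ by (b), Gronwall's inequality shows that, with a larger $C$,
\[
\|\Delta_{12}\|_{2,s}\le C\eps_N(q)\qquad\text{for all }s\in[0,1].
\]

\medskip

\noindent\emph{Step 3.} By \eqref{e.d1}, we have $|\Phi(c)-\Phi(\tilde c)|\le C\eps_N(q)$, which is \eqref{e.cav1} in view of \eqref{e.end1}. By \eqref{e.d2} with $r=2$ and $g=\eta(U)\cdot T$, the two quantities in \eqref{e.end2} differ by at most $16C\eps_N(q)|\eta|_{L^2}$. This gives \eqref{e.cav2}.
\end{proof}

\section{Proofs of the main results}\label{s.proofs}

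We now let $N$ tend to infinity and then refine the grid.

\subsection{Critical point representation}\label{ss.t1}

\begin{proof}[Proof of Theorem~\ref{t.1}]
Let $O_\delta$ be the set of $\delta$-step paths $r$ such that $|r_K|<\delta$ and $r_k-r_{k-1}$ is positive definite for $0\le k\le K$. It is a non-empty open subset of $(S^D)^{K+1}$. The function $f$ is Lipschitz, by Proposition~\ref{p.reg}. By Rademacher's theorem, for each $\delta$ we can choose
\[
q^\delta\in[q]_\delta+O_\delta
\]
at which the restriction of $f$ to $\delta$-step paths is differentiable. Note that $q^\delta\to q$ in $L^2$ as $\delta\to0$.

By Proposition~\ref{p.conc}, the paths $p_N(q^\delta)$ converge to some $p^\delta\in\cB$, and $\limsup_N\eps_N(q^\delta)\le\sqrt{3\delta}$. By Proposition~\ref{p.reg}, both $\sP_q(p)$ and $\partial_q\psi(q+t\nabla\xi(p))$ are continuous functions of $(q,p)\in\cQ_2\times\cB$. Letting $N\to\infty$ in \eqref{e.cav2}, we get
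\begin{equation}\label{e.lim1}
\big|p^\delta-\partial_q\psi(q^\delta+t\nabla\xi(p^\delta))\big|_{L^2}\le C\sqrt{3\delta}.
\end{equation}
The number $\bar F_N$ is the average of the increments $n\bar F_n-(n-1)\bar F_{n-1}$ over $n\le N$, the first one being $\bar F_1$. Hence \eqref{e.cav1} gives
\begin{equation}\label{e.lim2}
\big|f(q^\delta)-\sP_{q^\delta}(p^\delta)\big|\le C\sqrt{3\delta}.
\end{equation}
Since $\cB$ is compact, $p^\delta$ converges in $L^2$ to some $p\in\cB$ along a sequence $\delta\to0$. With $q':=q+t\nabla\xi(p)$, the last two displays become $p=\partial_q\psi(q')$ and $f(q)=\cJ_{t,q}(q',p)$.
\end{proof}

Convergence along the full sequence was used only for \eqref{e.lim2}. If $\bar F_N\to f$ along a subsequence, the same construction gives $q^\delta$, $p^\delta$ and $p$, and $(q',p)$ is still a critical point. We keep this notation, and this sequence $\delta\to0$, in the next two subsections.

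\subsection{Critical point identification}

To identify $p$, we use the following form of semi-concavity.

\begin{lemma}[Semi-concavity]\label{l.semi}
Suppose that $c+d$ and $c-d$ are systems with the same reference measure, and that $|c_k|\le M$ for all $k$. Let $\la\cdot\ra$ be the Gibbs average of $c$. Then, for $|s|\le1$,
\[
\Phi(c+sd)\le\Phi(c)+s\,\E\la d_{\alpha\wedge\alpha'}(\sigma,\sigma')\ra+\frac{Ms^2}2.
\]
\end{lemma}

\begin{proof}
Let $G^\pm(\sigma,\alpha)$ be independent centered Gaussian fields with covariances $(c\pm d)_{\alpha\wedge\alpha'}(\sigma,\sigma')$. The field $(1+\frac s2)G^++(1-\frac s2)G^-$ realizes the system $c':=(1+\frac{s^2}4)c+sd$. The exponent of $c'$ is then that of $c$ plus
\[
s\Big(\frac{G^+-G^-}2-d_K(\sigma,\sigma)\Big)-\frac{s^2}4c_K(\sigma,\sigma).
\]
By Gaussian integration by parts, the term in parentheses has mean $-\E\la d_{\alpha\wedge\alpha'}(\sigma,\sigma')\ra$ under $\E\la\cdot\ra$. Jensen's inequality thus gives
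\[
\Phi(c')\le\Phi(c)+s\,\E\la d_{\alpha\wedge\alpha'}(\sigma,\sigma')\ra+\frac{Ms^2}4.
\]
Finally, $|\Phi(c')-\Phi(c+sd)|\le Ms^2/4$ by \eqref{e.d1}.
\end{proof}

We combine it with an elementary fact. Suppose that $\phi_j\to\phi$ pointwise on $[-1,1]$, and that $\phi$ is differentiable at $0$. Then
\begin{equation}\label{e.fact}
\phi_j(s)\le\phi_j(0)+a_js+Cs^2\ \text{ for all $j$ and $s$}\quad\Longrightarrow\quad a_j\to\phi'(0).
\end{equation}
To see this, divide by $s$, let $j\to\infty$, and then let $s\to0$ from each side.

\begin{proof}[Proof of Theorem~\ref{t.2}]
We show that $p=\partial_qf(q)$, assuming only that $\bar F_N\to f$ along a subsequence. Let $\kappa:[0,1]\to S^D$ be smooth, with $\kappa(0)=0$. Since $q\in\cQ_\uparrow$, we have $q\pm\kappa\in\cQ$ after multiplying $\kappa$ by a small constant. Then $q^\delta\pm[\kappa]_\delta\in\cQ$. The paths $q^\delta$ are uniformly bounded, so Lemma~\ref{l.semi} with $c=c^{N,q^\delta}$ and $d_k=N\kappa(k\delta)\cdot R$ gives
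\[
\bar F_N(q^\delta+s[\kappa]_\delta)\le\bar F_N(q^\delta)+s\la[\kappa]_\delta,p_N(q^\delta)\ra_{L^2}+Cs^2\qquad(|s|\le1),
\]
with $C$ independent of $N$ and $\delta$. The functions $\bar F_N$ are $1$-Lipschitz, so the left side tends to $f(q+s\kappa)$ as $N\to\infty$ and $\delta\to0$ jointly. Multiples of such functions $\kappa$ are dense in $L^2$, and $p_N(q^\delta)\in\cB$. By \eqref{e.fact}, it follows that
\begin{equation}\label{e.joint}
p_N(q^\delta)\to\partial_qf(q)\quad\text{weakly in $L^2$, as $N\to\infty$ and $\delta\to0$ jointly.}
\end{equation}
Letting $N\to\infty$ first, we conclude that $p=\partial_qf(q)$.
\end{proof}

\subsection{Convergence of the overlap}

\begin{proof}[Proof of Theorem~\ref{t.3}]
We apply the above to the pair $(1,\,t\xi+\hat t\,|\cdot|^2)$, with limits in $N$ taken along the subsequence. The preceding proof shows that $p=\partial_q\hat f(t,\hat t,q)$ is the limit of $p^\delta$, and therefore gives a critical point. Lemma~\ref{l.semi} with $d_k=\hat tN|R|^2$ reads
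\[
\hat F_N(t,(1+s)\hat t,q^\delta)\le\hat F_N(t,\hat t,q^\delta)+s\hat t\,\E\la|R|^2\ra_{N,q^\delta}+Cs^2\qquad(|s|\le1).
\]
By \eqref{e.fact}, the quantity $\E\la|R|^2\ra_{N,q^\delta}$ converges as $N\to\infty$ and $\delta\to0$ jointly. By \eqref{e.joint}, so does
\[
W_{N,\delta}:=\E\la|R-p(U)|^2\ra_{N,q^\delta}=\E\la|R|^2\ra_{N,q^\delta}-2\la p,p_N(q^\delta)\ra_{L^2}+|p|_{L^2}^2.
\]
We compute this limit in two ways. By Proposition~\ref{p.conc} and the orthogonality property of conditional expectation,
\[
\limsup_{N\to\infty}W_{N,\delta}\le3\delta+|p^\delta-p|^2_{L^2},
\]
so the joint limit is zero. On the other hand, $W_{N,\delta}\to\E\la|R-p(U)|^2\ra_{N,q}$ as $\delta\to0$ for fixed $N$, by Proposition~\ref{p.reg}. The latter quantity therefore tends to zero as $N\to\infty$.
\end{proof}

\subsection{The convex case}

The same two propositions give the upper bound in the Parisi formula \cite[Theorem~1.1]{CM}, with no assumption of convergence. We claim that for every $\xi$ and $q\in\cQ_2$,
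\begin{equation}\label{e.ass}
\limsup_{N\to\infty}\bar F_N(q)\le\sup_{p\in\cB}\sP_q(p).
\end{equation}
Indeed, let $\tilde q$ be uniformly distributed on $[q]_\delta+O_\delta$. The functions $\bar F_N$ are $1$-Lipschitz, and $\bar F_N(0)$ is bounded by \eqref{e.d1}. Hence every subsequence has a further subsequence that converges pointwise. Rademacher's theorem, Proposition~\ref{p.conc} and Fatou's lemma then show that the mean of $\eps_N(\tilde q)$ has upper limit at most $\sqrt{3\delta}$. Average \eqref{e.cav1} over $\tilde q$ and over $N$, and let $\delta\to0$. Since both sides of \eqref{e.ass} are $1$-Lipschitz in $q$, the claim follows.

If $\xi$ is convex on $S^D_+$, then $\sP_q(p)=\inf_{p'\in\cQ_\infty}\cJ_{t,q}(q+t\nabla\xi(p),p')$, the infimum being attained at $p'=p$. So \eqref{e.ass} implies
\[
\limsup_{N\to\infty}\bar F_N(q)\le\sup_{q'\in q+\cQ_\infty}\ \inf_{p'\in\cQ_\infty}\cJ_{t,q}(q',p').
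\]
As in \cite{CM}, the matching lower bound on $\liminf_N\bar F_N(q)$, and the identification of the right side with the solution of a Hamilton--Jacobi equation, are supplied by \cite{M23,CX}.

\begin{thebibliography}{99}
\small

\bibitem{ASS} M.~Aizenman, R.~Sims, and S.~L. Starr. Extended variational principle for the Sherrington--Kirkpatrick spin-glass model. \emph{Phys. Rev. B}, 68:214403, 2003.

\bibitem{BM} J.~Boursier and J.-C. Mourrat. Free energy of non-convex multi-species Ising spin glasses with external fields. arXiv:2610.18350, 2026.

\bibitem{Chen} H.-B. Chen. On free energy of non-convex multi-species spin glasses. arXiv:2411.13342, 2024.

\bibitem{CHI} H.-B. Chen, F.-H. Ho, and V.~Issa. A formula for the free energy of non-convex vector spin glasses. arXiv:2610.18744, 2026.

\bibitem{CIM} H.-B. Chen, V.~Issa, and J.-C. Mourrat. Free energy of non-convex multi-species spin glasses with centered Ising spins. arXiv:2606.16636, 2026.

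\bibitem{CM} H.-B. Chen and J.-C. Mourrat. On the free energy of vector spin glasses with nonconvex interactions. \emph{Probab. Math. Phys.}, 6(1):1--80, 2025. arXiv:2311.08980.

\bibitem{CMsph} H.-B. Chen and J.-C. Mourrat. Free energy of non-convex multi-species spherical spin glasses. arXiv:2609.32710, 2026.

\bibitem{CX} H.-B. Chen and J.~Xia. Hamilton--Jacobi equations from mean-field spin glasses. arXiv:2201.12732, 2022.

\bibitem{EK} F.~Engler and J.~Ko. Synchronization of enriched spin glasses. arXiv:2611.03587, 2026.

\bibitem{GG} S.~Ghirlanda and F.~Guerra. General properties of overlap probability distributions in disordered spin systems. Towards Parisi ultrametricity. \emph{J. Phys. A}, 31(46):9149--9155, 1998.

\bibitem{Ho} F.-H. Ho. Convergence of the free energy of vector spin glasses with non-convex interactions. arXiv:2609.39307, 2026.

\bibitem{M21} J.-C. Mourrat. Nonconvex interactions in mean-field spin glasses. \emph{Probab. Math. Phys.}, 2(2):281--339, 2021.

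\bibitem{M23} J.-C. Mourrat. Free energy upper bound for mean-field vector spin glasses. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 59(3):1143--1182, 2023.

\bibitem{OAI} OpenAI. The M\'ezard--Parisi formula for diluted spin glasses. Preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{Pultra} D.~Panchenko. The Parisi ultrametricity conjecture. \emph{Ann. of Math. (2)}, 177(1):383--393, 2013.

\bibitem{Pbook} D.~Panchenko. \emph{The Sherrington--Kirkpatrick model}. Springer, 2013.

\bibitem{Pvec} D.~Panchenko. Free energy in the mixed $p$-spin models with vector spins. \emph{Ann. Probab.}, 46(2):865--896, 2018.

\bibitem{PT} D.~Panchenko and M.~Talagrand. Guerra's interpolation using Derrida--Ruelle cascades. arXiv:0708.3641, 2007.

\bibitem{T1} M.~Talagrand. \emph{Mean field models for spin glasses. Volume I}. Springer, 2011.

\bibitem{T2} M.~Talagrand. \emph{Mean field models for spin glasses. Volume II}. Springer, 2011.

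\end{thebibliography}

\end{document}
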